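\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dlog}{d\log}
\newcommand{\Gal}{\mathop{\mathrm{Gal}}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\title{Traces of closed differential forms and stable birational invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Rovinsky's theorem that the cohomology of function
fields, taken modulo the classes coming from rational function fields, is a
stable birational invariant. It uses only partial fractions and a trace in a
finite Galois extension.
\end{abstract}
\maketitle

This note is about the main theorem of Rovinsky's paper
\cite[Corollary 2.8]{stable}. That theorem says that, on a suitable variety
dominating $U\times{\mathbb A}^1$, a given closed rational form on
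$U\times{\mathbb A}^1$ is the sum of a closed form coming from $U$ and finitely
many closed forms coming from an affine space. It is proved below as
Theorem \ref{main}, with the additional information that two forms from the
affine space suffice.

The proof in \cite{stable}, the only earlier one known to us, takes place in
the category of smooth representations of the automorphism group of a universal
domain. First the maximal stable quotient of the closed forms is computed
(Lemma 3.2 and Proposition 3.3 there). The kernel is then treated by a vanishing
theorem for tensor products of representations (Proposition 2.6). This step
involves two irreducibility lemmas, Schur's lemma for totally disconnected
groups, the structure of the open subgroups, and a geometric construction of
all irreducible representations of a compact subgroup (Lemma 2.7).

Of all this we keep only the partial fraction computation, which is reproved as
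Lemma \ref{fractions}. The rest is replaced by one identity,
Lemma \ref{trace}: a form such as $\dlog g\wedge\omega$, with $\omega$ closed,
equals $\tau\theta-\theta$, where $\theta$ is an explicit closed form on an
affine space and $\tau$ is an explicit substitution. The idea of subtracting an
invariant tensor from its translate is already present in the proof of
\cite[Proposition 2.6]{stable}. What is added here is that such a tensor can be
written down at once, as a trace. The coordinates used for this are the classical
ones on the Weil restriction of the affine line, familiar from Speiser's lemma
(the `no-name lemma'), cf.\ \cite{lenstra,jls}.

The proof is contained in \S\ref{forms} and relies on no outside result beyond
basic field theory. In \S\ref{invariants} the theorem is translated into the
language of sheaves and cohomology (Proposition \ref{quotient} and
Corollary \ref{cohomology}). The same trace also completes the comparison begun
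in \cite{stable}: by Proposition \ref{constant}, {\sl every} invariant constant
on the projective spaces is stable.

\section{Closed forms on $U\times{\mathbb A}^1$}\label{forms}

{\bf Notations.} The ground field $k$ is algebraically closed of characteristic
zero. A {\sl function field} is a finitely generated extension of $k$. It is
{\sl rational} if it is purely transcendental over $k$. A {\sl form over} a field
$K\supseteq k$ is an element of $\Omega_K:=\bigoplus_q\Omega^q_{K|k}$.

If $(x_i)$ is a transcendence basis of $K|k$, the exterior monomials $dx_I$ are a
$K$-basis of $\Omega_K$. Hence $\Omega_K\subseteq\Omega_L$ for every extension
$L|K$, and $\Omega_K=\Omega_L^{\Gal(L|K)}$ if $L|K$ is finite Galois.

{\it Definition.} A form over a field $M$ is {\sl elementary} if it can be
written as
\begin{equation}\label{elem}
\xi=\sum_{j=1}^s\delta_jg_j\wedge\omega_j ,
\end{equation}
where $g_j\in M^{\times}$, the $\omega_j$ are closed forms over $M$, and each
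$\delta_j$ is either $d$ or $\dlog$.

Exact forms are elementary, because $d(g\,dx_I)=dg\wedge dx_I$.

\subsection{Partial fractions}

\begin{lemma}[cf.\ {\cite[Lemma 3.2]{stable}}]\label{fractions}
Let $K$ be a function field and $\eta$ a closed form over $K(t)$. Then
$\eta=\eta_0+\xi$, where $\eta_0$ is a closed form over $K$, and $\xi$ is
elementary over $L(t)$ for a finite extension $L|K$.
\end{lemma}

{\it Proof.} Write $\eta=\alpha+dt\wedge\gamma$ with
$\alpha,\gamma\in K(t)\otimes_K\Omega_K$. Let $L|K$ be a finite Galois extension
splitting the denominators of the coefficients of $\gamma$. Let
$A=L(t)\otimes_L\Omega_L$ be the space of forms without $dt$, and let $\partial$
be the derivative in $t$ on $A$. Thus $d\beta\equiv dt\wedge\partial\beta$
modulo $A$ for all $\beta\in A$. By partial fractions,
$$\gamma=\partial\beta+\sum_a\frac{\omega_a}{t-a},\qquad
\beta\in A,\quad\omega_a\in\Omega_L,$$
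where $a$ runs over a finite subset of $L$. Therefore
$$\zeta:=\eta-d\beta-\sum_a\dlog(t-a)\wedge\omega_a$$
lies in $A$. As $\eta$ is closed, $d\zeta=\sum_a\dlog(t-a)\wedge d\omega_a$.
Comparing the terms with $dt$ gives $\partial\zeta=\sum_ad\omega_a/(t-a)$.
A derivative has no residues, so all $d\omega_a$ vanish. Hence $\eta-\zeta$ is
elementary and $d\zeta=\partial\zeta=0$, so that $\zeta$ is a closed form over
$L$. The group $\Gal(L|K)$ fixes $\eta$ and preserves the elementary forms, so we
may take for $\eta_0$ the average of the conjugates of $\zeta$. \qed

\subsection{The trace identity}

\begin{lemma}\label{trace}
Let $\xi$ be an elementary form over a function field $M$. There are a function
field $M'\supseteq M$, a rational subfield $P\subseteq M'$, a closed form
$\theta$ over $P$ and a $k$-automorphism $\tau$ of $M'$ such that
$\xi=\tau\theta-\theta$.
\end{lemma}

{\it Proof.} Write $\xi$ as in (\ref{elem}), and choose a transcendence basis
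$x=(x_1,\dots,x_n)$ of $M|k$. Enlarging $M$, we may assume that $M|k(x)$ is
Galois, with group $\Gamma$ and with a basis $e_1,\dots,e_r$. Take
indeterminates $y=(y_{ij})_{1\le i\le r,\,1\le j\le s}$ and put
$$M'=M(y),\qquad P=k(x,y),\qquad u_j=\sum_{i=1}^re_iy_{ij}.$$
The extension $M'|P$ is Galois with group $\Gamma$, which fixes the $y_{ij}$. So
$$\theta:=\sum_{\sigma\in\Gamma}\sum_{j=1}^s
\delta_j(\sigma u_j)\wedge\sigma\omega_j ,$$
being closed and $\Gamma$-invariant, is a closed form over $P$.

The square matrix $(\sigma e_i)_{\sigma,i}$ is invertible, by the linear
independence of automorphisms. Hence the $rs$ linear forms
$\sigma u_j=\sum_i\sigma(e_i)y_{ij}$ are algebraically independent generators of
$M'$ over $M$. We can therefore define an $M$-automorphism $\tau$ of $M'$ by
$$\tau(u_j)=\begin{cases}u_j+g_j&\text{if }\delta_j=d,\\
g_ju_j&\text{if }\delta_j=\dlog,\end{cases}
\qquad\quad\tau(\sigma u_j)=\sigma u_j\quad\text{for }\sigma\neq1.$$
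It fixes the terms of $\theta$ with $\sigma\ne1$, and it adds
$\delta_jg_j\wedge\omega_j$ to the term $\delta_ju_j\wedge\omega_j$. Thus
$\tau\theta-\theta=\xi$. \qed

\begin{theorem}\label{main}
Let $U$ be an irreducible $k$-variety and $\eta$ a closed rational form on
$U\times{\mathbb A}^1$. There are an affine variety $Y$, dominant morphisms
$\pi:Y\to U\times{\mathbb A}^1$ and $\pi_1,\pi_2:Y\to{\mathbb A}^N_k$, and closed
rational forms $\eta_0$ on $U$ and $\theta$ on ${\mathbb A}^N_k$, such that
$$\pi^{\ast}\eta=({\rm pr}_U\circ\pi)^{\ast}\eta_0
+\pi_1^{\ast}\theta-\pi_2^{\ast}\theta .$$
\end{theorem}

{\it Proof.} Apply Lemma \ref{fractions} with $K=k(U)$, and then
Lemma \ref{trace} with $M=L(t)$. This gives $\eta=\eta_0+\tau\theta-\theta$ over
$M'$. Identify $P$ with $k({\mathbb A}^N)$, and let $Y$ be an affine variety with
function field $M'$. The three embeddings $K(t)\subseteq M'$,
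$\tau|_P:P\to M'$ and $P\subseteq M'$ define dominant rational maps $\pi$,
$\pi_1$ and $\pi_2$. They become morphisms after shrinking $Y$. \qed

\vspace{4mm}

This is \cite[Corollary 2.8]{stable}, with $m=2$, $\eta_1=\theta$ and
$\eta_2=-\theta$ in the notation used there.\footnote{If reducible $U$ are
allowed, treat each component separately. Multiply the resulting varieties $Y$
and their targets ${\mathbb A}^N$ by affine spaces to make $N$ the same for all
of them, and take the disjoint union of the $Y$'s. Extend each pair
$(\pi_1,\pi_2)$ to the other components by two equal dominant maps. This gives
the statement with two forms for each component.}

{\it Example.} Let $U$ be the hyperelliptic curve $v^2=f(x)$, and
$\eta=\dlog t\wedge dx/v$. Put $u=y_1+vy_2$ and $\bar u=y_1-vy_2$. Then
$$\theta=\dlog u\wedge\frac{dx}{v}-\dlog\bar u\wedge\frac{dx}{v}
=\frac{2\,(y_1\,dy_2-y_2\,dy_1)\wedge dx}{y_1^2-f(x)\,y_2^2}$$
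is a closed rational form on ${\mathbb A}^3$. The substitution
$(u,\bar u)\mapsto(tu,\bar u)$ turns it into $\theta+\eta$.

\section{Stable invariants}\label{invariants}

{\bf Notations.} Let $F|k$ be an algebraically closed extension of countably
infinite transcendence degree, and $G={\rm Aut}(F|k)$. In this section function
fields are subfields of $F$. Every $k$-embedding of a function field into $F$
extends to an element of $G$. Put $G_K={\rm Aut}(F|K)$, and $W(K)=W^{G_K}$ for a
$G$-module $W$. The module is {\sl smooth} if it is the union of the $W(K)$ over
all function fields $K$.

{\it Definition.} A smooth $G$-module $W$ is {\sl stable} if $W(K(t))=W(K)$ for
every function field $K$ and every $t\in F$ transcendental over $K$. It is
{\sl constant on the projective spaces} if $W(P)=W^G$ for every rational function
field $P$.

Stability clearly implies the second property. By \cite[Lemma 1.1]{jr}, the
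smooth $G$-modules are equivalent to the sheaves in the dominant topology, which
are the birational invariants studied in \cite{stable}. The sheaf attached to $W$
has value $W(k(X))$ on an irreducible smooth variety $X$. We use this only as a
dictionary.

\subsection{Cohomology modulo that of the affine spaces}
Fix $q\ge1$. Let $Z_K$ be the space of closed $q$-forms over $K$. Let
$R\subseteq Z_F$ be the sum of the $Z_P$ over all rational function fields $P$,
and put $V=Z_F/R$. The next statement identifies $V$ with the maximal stable
quotient found in \cite[Proposition 3.3]{stable}, and reproves its stability and
maximality.

\begin{proposition}\label{quotient}
{\rm (i)} $R$ is the space of elementary $q$-forms over $F$.
{\rm (ii)} The map $Z_K\to V(K)$ is surjective for every function field $K$, and
$V$ is stable.
{\rm (iii)} Every $G$-homomorphism from $Z_F$ to a stable module factors
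through $V$.
\end{proposition}

{\it Proof.} The extensions $L(t)$ and $M'$ of \S\ref{forms} can be taken inside
$F$, and both lemmas respect the degree of forms.

(i) Elementary $q$-forms lie in $R$ by Lemma \ref{trace}, since both $P$ and
$\tau(P)$ are rational. Repeated use of Lemma \ref{fractions} shows that
\begin{equation}\label{iterate}
Z_{K(y)}\subseteq Z_K+\{\text{elementary $q$-forms over $F$}\}
\end{equation}
for every finite family $y$ algebraically independent over $K$. For $K=k$ we have
$Z_k=0$, which gives the opposite inclusion.

(ii) Let $v\in V(K)$. Lift it to $z\in Z_M$ for a function field $M\supseteq K$.
We may assume that $M$ is finite Galois over a purely transcendental extension
$K(y)$. The elements of $\Gal(M|K(y))$ extend to elements of $G_K$, so all
conjugates of $z$ lift $v$. Their average is a lift of $v$ in $Z_{K(y)}$. By
(\ref{iterate}) and (i), $v$ has a lift in $Z_K$. In particular, $V(K(t))$ is the
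image of $Z_{K(t)}$, which by (\ref{iterate}) and (i) is the image of $Z_K$.
Hence $V(K(t))=V(K)$.

(iii) By (i) and Lemma \ref{trace}, each element of $R$ has the form
$\tau\theta-\theta$, with $\tau\in G$ and $\theta\in Z_P$ for a rational $P$. The
image of $\theta$ in a stable module $W$ lies in $W(P)=W^G$, so the image of
$\tau\theta-\theta$ is zero. \qed

\vspace{4mm}

Let $H^q(K)=Z_K/d\Omega^{q-1}_{K|k}$ be the de Rham cohomology of $K$. For
$k={\mathbb C}$, Grothendieck's comparison theorem \cite{grothendieck} identifies
the cohomology of the algebraic de Rham complex of a smooth affine variety $U$
with $H^{\bullet}(U({\mathbb C}),{\mathbb C})$. Thus
$H^q({\mathbb C}(X))=\varinjlim_{U\subseteq X}H^q(U({\mathbb C}),{\mathbb C})$ is
the cohomology of the generic point of $X$.

\begin{cor}\label{cohomology}
The quotient of $H^q(F)$ by the images of the $H^q(P)$, for all rational function
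fields $P$, is stable. Its value on $K$ is the image of $H^q(K)$. For
$k={\mathbb C}$ the same holds for singular cohomology with rational
coefficients.
\end{cor}

{\it Proof.} Exact forms are elementary, so they lie in $R$ and this quotient is
$V$. The last assertion follows because $-\otimes_{\mathbb Q}{\mathbb C}$ is
faithfully exact and commutes with direct limits and with taking invariants.
\qed

\subsection{Invariants constant on the projective spaces}
The introduction to \cite{stable} points out that the invariants constant on the
projective spaces might form a larger class than the stable ones. The two
corresponding adjoint functors are shown there to agree in level one and on closed
forms. In fact the two classes coincide, and hence so do the functors.

\begin{proposition}\label{constant}
A smooth $G$-module $W$ that is constant on the projective spaces is stable.
\end{proposition}

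{\it Proof.} Let $w\in W(K(t))$. Choose a transcendence basis $x$ of $K|k$ and a
finite extension $M|K$ that is Galois over $k(x)$, with group $\Gamma$ and basis
$e_1,\dots,e_r$. Choose elements $u_\sigma\in F$, for $\sigma\in\Gamma$,
algebraically independent over $M$ and with $u_1=t$. Define $y_1,\dots,y_r$ by the
linear equations $u_\sigma=\sum_i\sigma(e_i)y_i$. As in Lemma \ref{trace}, $M(y)$
is Galois over the rational field $P=k(x,y)$ with group $\Gamma$, and
$\sigma t=u_\sigma$.

Since $w\in W(M(y))$, the vectors $\sigma w$ are well defined, by extending
$\sigma$ to an element of $G$. They are permuted by $G_P$, so
$\theta=\sum_\sigma\sigma w$ lies in $W(P)=W^G$. Also
$\sigma w\in W(M(u_\sigma))$. Therefore
$$w=\theta-\sum_{\sigma\ne1}\sigma w\ \in\ W(D),\qquad
D:=M(u_\sigma:\sigma\neq1).$$
Note that $D$ contains $K$ and that $t$ is transcendental over $D$.

It remains to see that a vector fixed by $G_{K(t)}$ and by $G_D$ is fixed by
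$G_K$. This is a special case of \cite[Proposition 2.14]{repr}; here is a direct
argument. For $z\in F$ transcendental over $K$, put $w_z=hw$, where $h$ is any
element of $G_K$ with $ht=z$. This does not depend on $h$, and $gw_z=w_{gz}$ for
all $g\in G_K$. If $z$ is transcendental over $D$, then $h$ can be taken in $G_D$,
so $w_z=w$. Given $g\in G_K$, choose $z$ transcendental over the compositum of $D$
and $g^{-1}(D)$. Both $z$ and $gz$ are then transcendental over $D$, and
$gw=gw_z=w_{gz}=w$. \qed

\end{document}
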